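\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\hfill$\blacksquare$}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\injd}{\operatorname{inj.dim}}
\newcommand{\mm}{\mathbf m}
\newcommand{\cc}{\mathbf c}
\newcommand{\lp}{{}^{\perp}}

\begin{document}
\title[Monomorphism categories and cotilting modules]
{Monomorphism categories and cotilting modules: \\ a short proof of the reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cotilting module $T$ over an Artin algebra $A$, P. Zhang proved that the
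monomorphism category $\mathcal S_n(\lp T)$ is the left perpendicular category of
an essentially unique cotilting $T_n(A)$-module $\mm(T)$. We give a short and
elementary proof of this theorem in its full generality. One long exact sequence
determines $\lp\mm(T)$ for every $A$-module $T$. This reduces the reciprocity
$\mathcal S_n(\lp T)=\lp\mm(T)$ to a lemma on a single homomorphism, and the same
lemma gives the uniqueness. The argument also shows exactly for which modules $T$
the reciprocity holds.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\vskip10pt

We fix an Artin algebra $A$ and an integer $n\ge 2$, and write $\Lambda=T_n(A)$ for
the algebra of upper triangular $n\times n$ matrices over $A$. All modules are
finitely generated, and are left modules unless indicated otherwise. A
$\Lambda$-module is a chain $X_n\to\cdots\to X_1$ of $A$-maps. Given a full
subcategory $\mathcal X$ of $A$-mod, the chains of monomorphisms whose terms and
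cokernels lie in $\mathcal X$ form the monomorphism category
$\mathcal S_n(\mathcal X)$.

\vskip5pt

The study of such categories goes back to G. Birkhoff [Bir], and their
Auslander-Reiten theory to C. M. Ringel and M. Schmidmeier [RS]. P. Zhang connected
them with the cotilting theory of M. Auslander and I. Reiten [AR]. He attached to an
$A$-module $T$ a $\Lambda$-module $\mm(T)$, and proved that
$\mathcal S_n(\lp T)=\lp\mm(T)$ whenever $D(A_A)$ has a finite resolution by modules
in $\add(T)$. If $T$ is cotilting, then so is $\mm(T)$, and this equality determines
it up to multiplicities ([Z1], Theorem 3.1). Our aim is a simpler proof of this
result, which is Theorem 2.1 below.

\vskip5pt

The proof in [Z1] rests on the Ringel-Schmidmeier approximations in
$\mathcal S_n(A\mbox{-mod})$ and on six adjoint pairs. K. Song and P. Zhang [SZ]
removed the approximations; theirs is the simplest proof known to us. They first
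replace $\mm(T)$ by modules supported at one vertex. Then they show that the monic
representations form a resolving subcategory on which the cokernel functors are
exact, identify this subcategory with $\lp\mm(D(A_A))$, and compute $\Ext$ on it by
taking cokernels in a projective resolution. For the uniqueness, both papers appeal
to D. Happel's theorem on the number of indecomposable summands of a cotilting
module. The later proofs of the equality in [ZX], Theorem 2.6, and [Z2],
Theorem 3.1, follow the same plan in the language of $\operatorname{Tor}$. The
papers [SZ], [ZX] and [Z2] work over a field and allow more general shapes than a
chain, but their steps remain when they are specialized to a chain.

\vskip5pt

In all these proofs $\Ext_\Lambda(X,\mm(T))$ is computed only for monic $X$, so the
category of monic representations has to be understood first. We avoid this by
treating all $X$ at once. For any $T$, a chain lies in $\lp\mm(T)$ if and only if its
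terms lie in $\lp T$ and $\Hom_A(-,T)$ turns its maps into surjections (Lemma 2.2).
What remains is a statement about one homomorphism (Lemma 2.3), and this statement,
applied over $\Lambda$, also yields the uniqueness. Thus we need no property of
$\mathcal S_n(A\mbox{-mod})$, no cokernel functors, no projective
$\Lambda$-modules, and no theorem of tilting theory. We use one adjunction, long
exact sequences, and a mapping cone. As a by-product we get a necessary and
sufficient condition for the reciprocity (Proposition 3.1).

\vskip5pt

Several ingredients have earlier sources. For $n=2$ and $T=A$, Lemma 2.2 is due to
B. L. Xiong and P. Zhang ([XZ], Theorem 1.1; see [Z2], Corollary 2.14(1)). The
standard Lemma 1.1 is contained in [Z1], Lemmas 1.3 and 3.4. The sequence $(1.1)$
occurs in the proof of [Z1], Lemma 3.7, where it bounds an injective dimension. The
resolution written out by hand in that proof is our mapping cone, and cones are used
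for the same purpose in [SZ], Lemma 4.4. Lemma 2.3 and the splitting argument for
uniqueness are of a kind familiar from [AR], Section 5. Our contribution is to derive
the whole theorem from these few facts, each of which is proved below.

\section{\bf Monomorphism categories and coinduced modules}

We fix the notation and record the one adjunction that is needed.

\subsection{} \ Let $R$ be a commutative artinian ring over which $A$, and hence
$\Lambda$, is an Artin algebra, and let $D$ be the usual duality. A
$\Lambda$-module $X$ is identified with the chain
$$X_{(\phi_i)}:\qquad X_n\stackrel{\phi_{n-1}}{\longrightarrow}X_{n-1}
\longrightarrow\cdots\longrightarrow X_2\stackrel{\phi_1}{\longrightarrow}X_1$$
of its {\it branches} $X_i=e_{ii}X$, where $\phi_i$ is multiplication by the matrix
unit $e_{i,i+1}$ (cf. [ARS], III.2). A $\Lambda$-map
$X_{(\phi_i)}\to Y_{(\theta_i)}$ is then a family of $A$-maps $f_i:X_i\to Y_i$ with
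$f_i\phi_i=\theta_if_{i+1}$, and exactness is tested branch by branch. By definition,
$X\in\mathcal S_n(\mathcal X)$ if every $X_i$ lies in $\mathcal X$ and every $\phi_i$
is monic with $\Cok\phi_i\in\mathcal X$.

\subsection{} \ For an $A$-module $M$, let $\mm_i(M)$ be the chain with $M$ in the
branches $1,\dots,i$, and $\cc_i(M)$ the chain with $M$ in the branches $i,\dots,n$.
The other branches are zero, and all maps between copies of $M$ are identities. Put
$$\mm(M)=\mm_1(M)\oplus\cdots\oplus\mm_n(M),\qquad \mm_0(M)=0.$$
The functors $\mm_i$ and $\cc_i$ are exact, $\mm_n=\cc_1$, and there are exact
sequences, natural in $M$,
$$0\longrightarrow\mm_i(M)\longrightarrow\mm_n(M)=\cc_1(M)\longrightarrow
\cc_{i+1}(M)\longrightarrow0,\qquad 0\le i\le n-1.\eqno(1.1)$$

\begin{lem} \ $(i)$ \ For a $\Lambda$-module $X$ and an $A$-module $M$ there are
natural isomorphisms
$$\Ext^j_\Lambda(X,\cc_i(M))\cong\Ext^j_A(X_i,M),\qquad j\ge0,\ \ 1\le i\le n,$$
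given for $j=0$ by $f\mapsto f_i$.

\vskip5pt

$(ii)$ \ $D(\Lambda_\Lambda)\cong\bigoplus_{i=1}^n\cc_i(D(A_A))$.
\end{lem}

\noindent{\bf Proof.} \ $(i)$ \ A $\Lambda$-map $f:X\to\cc_i(M)$ amounts to an
arbitrary $A$-map $f_i:X_i\to M$, the other components being $f_k=0$ for $k<i$ and
$f_k=f_i\phi_i\cdots\phi_{k-1}$ for $k>i$. This is the case $j=0$. So the exact
functor $\cc_i$ is right adjoint to the exact functor $X\mapsto X_i$, and therefore
it preserves injective resolutions. The case $j\ge1$ follows.

\vskip5pt

$(ii)$ \ By $(i)$, both sides represent the functor
$X\mapsto D(X)=\bigoplus_iD(X_i)$. \s

\section{\bf The reciprocity}

After stating the theorem, we prove two lemmas and deduce it from them.

\subsection{} \ Let $T$ be a module over an Artin algebra $B$. We write $\add(T)$ for
the category of direct summands of finite direct sums of copies of $T$, and $\lp T$
for the category of modules $U$ with $\Ext^j_B(U,T)=0$ for all $j\ge1$. For a $B$-map
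$f$ we put $f^*=\Hom_B(f,T)$. The module $T$ is {\it cotilting} if

\vskip5pt

(C1) \ $\injd T<\infty$;

(C2) \ $T\in\lp T$; and

(C3) \ there is an exact sequence $0\to T_s\to\cdots\to T_0\to D(B_B)\to0$ with all
$T_j\in\add(T)$.

\vskip5pt

\begin{thm} \ {\rm (Zhang)} \ Let $T$ be a module over an Artin algebra $A$.

\vskip5pt

$(i)$ \ If $T$ satisfies {\rm (C3)}, then $\mathcal S_n(\lp T)=\lp\mm(T)$.

\vskip5pt

$(ii)$ \ If $T$ is cotilting, then $\mm(T)$ is a cotilting $T_n(A)$-module. Up to
multiplicities of indecomposable direct summands, it is the only one whose left
perpendicular category is $\mathcal S_n(\lp T)$.
\end{thm}

\subsection{} \ The first lemma makes no assumption on $T$ or on the maps $\phi_i$.

\begin{lem} \ Let $T$ be an $A$-module and $X=X_{(\phi_i)}$ a $\Lambda$-module. Then
$X\in\lp\mm(T)$ if and only if every $X_i$ lies in $\lp T$ and every $\phi_i^*$ is
surjective.
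\end{lem}

\noindent{\bf Proof.} \ By Lemma 1.1$(i)$, $X\in\lp\mm_n(T)$ if and only if
$X_1\in\lp T$. So we may assume $X_1\in\lp T$. Let $1\le i\le n-1$, and apply
$\Hom_\Lambda(X,-)$ to $(1.1)$ with $M=T$. By Lemma 1.1$(i)$, the long exact sequence
breaks up into
$$\Hom_A(X_1,T)\longrightarrow\Hom_A(X_{i+1},T)\longrightarrow
\Ext^1_\Lambda(X,\mm_i(T))\longrightarrow0,$$
where the first map is $g\mapsto g\phi_1\cdots\phi_i$, and
$$\Ext^j_A(X_{i+1},T)\cong\Ext^{j+1}_\Lambda(X,\mm_i(T)),\qquad j\ge1.$$
Hence $X\in\lp\mm_i(T)$ if and only if $X_{i+1}\in\lp T$ and
$\phi_i^*\cdots\phi_1^*$ is surjective. These composites are surjective for all $i$
if and only if all the $\phi_i^*$ are. \s

\subsection{} \ The second lemma will be used both for $B=A$ and for $B=\Lambda$.

\begin{lem} \ Let $T$ be a module over an Artin algebra $B$, and $f:U\to V$ a $B$-map
with $U,V\in\lp T$.

\vskip5pt

$(i)$ \ If $f$ is monic, then $\Cok f\in\lp T$ if and only if $f^*$ is surjective.

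\vskip5pt

$(ii)$ \ If $T$ satisfies {\rm (C3)} and $f^*$ is surjective, then $f$ is monic.
\end{lem}

\noindent{\bf Proof.} \ $(i)$ \ The long exact sequence gives
$\Ext^1_B(\Cok f,T)\cong\Cok f^*$ and $\Ext^j_B(\Cok f,T)=0$ for $j\ge2$.

\vskip5pt

$(ii)$ \ In (C3) we may take $s\ge1$, allowing $T_1=0$. Let $K$ be the kernel of
$T_0\to D(B_B)$. Since $U\in\lp T$, dimension shifting gives
$\Ext^1_B(U,K)\cong\Ext^s_B(U,T_s)=0$. So every map $h:U\to D(B_B)$ lifts to $T_0$.
The lift factors through $f$, because $f^*$ is surjective and $T_0\in\add(T)$. Thus
every such $h$ vanishes on $\Ker f$. As $D(B_B)$ is a cogenerator, $\Ker f=0$. \s

\subsection{Proof of Theorem 2.1} \ $(i)$ \ Suppose that all branches of
$X_{(\phi_i)}$ lie in $\lp T$. By Lemma 2.3, $\phi_i^*$ is surjective if and only if
$\phi_i$ is monic with cokernel in $\lp T$. Now apply Lemma 2.2.

\vskip5pt

$(ii)$ \ Let $\injd T=r$. Then $\injd\cc_i(T)\le r$ for all $i$ by Lemma 1.1$(i)$, so
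$\injd\mm(T)\le r+1$ by $(1.1)$. Since $T\in\lp T$, we have
$\mm(T)\in\mathcal S_n(\lp T)=\lp\mm(T)$. Thus $\mm(T)$ satisfies (C1) and (C2).

Let $T_\bullet$ be the complex $T_s\to\cdots\to T_0$ given by (C3), and let
$0\le i\le n-1$. The mapping cone of the inclusion
$\mm_i(T_\bullet)\hookrightarrow\mm_n(T_\bullet)$ has the terms
$\mm_n(T_j)\oplus\mm_i(T_{j-1})\in\add(\mm(T))$, in degrees $0\le j\le s+1$. The cone
of a monomorphism of complexes is quasi-isomorphic to its cokernel ([W], 1.5.8),
which by $(1.1)$ is here $\cc_{i+1}(T_\bullet)$. Since $\cc_{i+1}$ is exact, the cone
is therefore a resolution of $\cc_{i+1}(D(A_A))$. By Lemma 1.1$(ii)$, the direct sum
of these $n$ cones gives (C3) for $\mm(T)$. So $\mm(T)$ is cotilting.

Finally, let $C$ and $C'$ be cotilting $\Lambda$-modules with $\lp C=\lp C'$; both
lie in this category by (C2). Choose $f:C'\to C^t$ whose components generate the
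$R$-module $\Hom_\Lambda(C',C)$. Then $\Hom_\Lambda(f,C)$ is surjective, so by
Lemma 2.3 $f$ is monic and $\Cok f\in\lp C=\lp C'$. Hence $f$ splits, and
$C'\in\add(C)$. By symmetry $\add(C)=\add(C')$, which is the uniqueness. \s

\section{\bf Modules satisfying the reciprocity}

Condition (C3) is not necessary in Theorem 2.1$(i)$ ([Z1], Remark 3.10). The two
lemmas above show what is necessary.

\subsection{} \ For $T=A$ and $n=2$, the test object in the following proof is the
one used in [Z2], Theorem 1.7.

\begin{prop} \ Let $T$ be an $A$-module. Then $\mathcal S_n(\lp T)=\lp\mm(T)$ if and
only if every map $f:U\to V$ with $U,V\in\lp T$ and $f^*$ surjective is monic. When
$T\in\lp T$, this holds if and only if every module in $\lp T$ embeds in a direct sum
of copies of $T$.
\end{prop}

\noindent{\bf Proof.} \ By Lemmas 2.2 and 2.3$(i)$, $\mathcal S_n(\lp T)$ consists of
the chains in $\lp\mm(T)$ whose maps are monic. By Lemma 2.2, each map in a chain in
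$\lp\mm(T)$ is an $f$ as in the statement, and each such $f$ occurs in the chain
$0\to\cdots\to0\to U\to V$, which lies in $\lp\mm(T)$. This proves the first
assertion.

If $f^*$ is surjective, then any embedding $U\to T^t$ factors through $f$, and so $f$
is monic. Conversely, if $T\in\lp T$ and $U\in\lp T$, apply the condition to a map
$U\to T^t$ whose components generate $\Hom_A(U,T)$ over $R$. \s

\begin{rem} \ {\rm Take $T=A/\rad A$. Then $\lp T$ consists of the projective
modules. A map $f$ between projective modules with $f^*$ surjective is injective on
tops, and hence is a split monomorphism. So the reciprocity holds for $T$. On the
other hand, (C3) would make $D(A_A)$, and hence $A$, semisimple. Thus the converse of
Theorem 2.1$(i)$ fails over every Artin algebra which is not semisimple. The example
in [Z1], Remark 3.10$(i)$, is the case of the quiver $\bullet\to\bullet$.}
\end{rem}

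\vskip10pt

\end{document}
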